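\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainth}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\mt}{\widetilde M}
\newcommand{\oo}{\mathcal O}
\newcommand{\oos}{\mathcal O^s}
\newcommand{\oou}{\mathcal O^u}
\newcommand{\Kb}{\overline{K}_n}
\DeclareMathOperator{\Fix}{Fix}

\title[A short proof of Fenley's quasigeodesic theorem]{A short proof that non $\R$-covered Anosov flows in hyperbolic $3$-manifolds are quasigeodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fenley's theorem that a non $\R$-covered topological Anosov flow in a closed hyperbolic $3$-manifold is quasigeodesic. Like the original proof, it bounds the number of closed orbits in a free homotopy class. The bound is explicit, and it comes from an elementary argument in the orbit space.
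\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large scale geometry of Anosov flows in closed hyperbolic $3$-manifolds. A flow is \emph{quasigeodesic} if each of its orbits, lifted to the universal cover and parametrized by arc length, is a quasi-isometric embedding of $\R$. Examples include suspensions of pseudo-Anosov homeomorphisms \cite{CT} and pseudo-Anosov flows almost transverse to finite depth foliations \cite{FM}.

An Anosov flow is \emph{$\R$-covered} if the lifts of its two dimensional stable and unstable foliations to the universal cover have leaf space $\R$. Fenley showed that such flows exist in hyperbolic manifolds and are never quasigeodesic there \cite{Fe94}. He later proved that a pseudo-Anosov flow in a closed hyperbolic manifold is quasigeodesic exactly when its free homotopy classes of closed orbits have bounded size \cite{Fe16}. This left open which Anosov flows have such a bound. He settled that question in \cite{Fe22}:

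\begin{mainth}[Fenley]
Every topological Anosov flow $\Phi$ in a closed hyperbolic $3$-manifold $M$ that is not $\R$-covered is quasigeodesic.
\end{mainth}

The proof in \cite{Fe22}, the only earlier one we know, starts from the criterion of \cite{Fe16} and establishes the bound by contradiction. It puts hyperbolic metrics on the stable leaves, straightens long free homotopies, and classifies their limits, called walls. It then studies either a lamination by walls or a convex hull of walls, according to how their translates intersect.

We start from the same criterion and replace all of the rest. No result proved in \cite{Fe22} is used. Besides standard facts about the orbit space, we quote two theorems of \cite{Fe16}, both of which are also inputs to \cite{Fe22}. They are stated below as Theorems \ref{thick} and \ref{criterion}.

\begin{convention}
The hypothesis and the conclusion of the Main Theorem depend only on the lifted flow. We therefore pass to a finite cover and assume throughout that both foliations are transversely oriented. We write $G=\pi_1(M)$.
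\end{convention}

Our argument gives an explicit bound. Let $\epsilon>0$ be a scale at which $\Phi$ has local product structure, as specified in Section \ref{finite}. Let $D$ be the largest number of points of $M$ with pairwise distances at least $\epsilon$.

\begin{theorem}\label{bound}
If $\Phi$ is not $\R$-covered, then a free homotopy class contains at most $D^2+9D$ closed orbits of $\Phi$.
\end{theorem}

\subsection{Ideas of the proof}

A large free homotopy class gives a long chain of lozenges in the orbit space. The essential case is that of a string, in which the lozenges follow each other diagonally. Let $K_n$ be the set of points at which a string of $n$ lozenges begins, heading up and to the right. There are two main steps.

The first is a finiteness statement. A family of closed orbits whose lifts never span a rectangle in this diagonal direction has at most $D$ members (Proposition \ref{finiteness}).

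The second produces such orbits. Two nearby strings can be spliced, so the closure of $K_n$ has a local product structure. If $\Phi$ is not $\R$-covered, this closure is a proper subset of the orbit space, and for large $n$ a recurrence argument finds a periodic point on its edge (Proposition \ref{boundary}).

By the first step, a single closed orbit must be on the edge of $K_n$ for many values of $n$. The first step then applies to the corners of its string and shows that two of them are deck translates of each other. This cannot happen in a hyperbolic manifold.

\subsection{Sources of the ideas}

Two features of \cite{Fe22} survive in elementary form: linking propagates along strings, and branching obstructs linking. Lemma \ref{noncorner} is a case of the non-corner criterion of Barthelm\'e, Frankel and Mann \cite[Lemma 2.29]{BFM}. Proposition \ref{boundary} adapts the classical argument that boundary leaves of a basic set are periodic \cite{NP,BL}.

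Proposition \ref{finiteness} is modeled on the finiteness of families of disjoint simple closed geodesics in a surface. Lozenges containing no translates of their corners appear in the study of embedded Birkhoff annuli by Barbot \cite{Ba2} and by Barthelm\'e and Fenley \cite{BF}. The use of the nested sets $K_n$ is suggested by the way Cooper and Long \cite{CL} and Li \cite{Li} bound chains of essential annuli for a surface that is not a fiber.

\subsection{Plan of the article}

Section \ref{background} lists the results we quote, and Section \ref{strings} proves five short lemmas. The two main steps are in Sections \ref{finite} and \ref{edge}. They are combined in Section \ref{completion}.

\section{Background on topological Anosov flows}\label{background}

General references are \cite{Ba1,Fe94,Fe99,BM}. We give $M$ its hyperbolic metric.

\begin{define}\label{anosov}
A flow $\Phi$ on $M$ is \emph{topological Anosov} if its orbits are nonconstant $C^1$ curves with continuous tangent field, and there are transverse two dimensional topological foliations, stable and unstable, which meet along the orbits and have the following properties. Orbits in a stable leaf are forward asymptotic, and orbits in an unstable leaf are backward asymptotic. There is $\delta>0$ such that, for distinct orbits $a,b$ in an unstable leaf in the universal cover $\mt$, a point flowing forward along $a$ eventually stays more than $\delta$ away from $b$. The same holds for stable leaves in backward time.
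\end{define}

The space $\oo$ of orbits in $\mt$ is a plane, and the projection $\Theta\colon\mt\to\oo$ is a $G$-equivariant trivial line bundle. The two foliations project to transverse foliations $\oos,\oou$ by properly embedded lines. A stable leaf and an unstable leaf meet at most once, and we write
\[
[x,y]=\oou(x)\cap\oos(y)
\]
when this point exists. We picture stable leaves as horizontal and unstable leaves as vertical. The transverse orientations define \emph{left}, \emph{right}, \emph{above} and \emph{below}, and $G$ preserves these notions. We may reverse either orientation to exploit symmetry.

A \emph{rectangle} is an embedded copy of $[0,1]^2$ whose horizontal and vertical segments lie in stable and unstable leaves, respectively. Every rectangle is contained in the interior of a larger one. A point of $\oo$ is \emph{periodic} if its stabilizer in $G$ is nontrivial. Closed orbits of $\Phi$ correspond to $G$-orbits of periodic points. We use three standard facts.

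\begin{enumerate}
\item[(F1)] The stabilizer of a leaf is trivial or infinite cyclic. In the second case the leaf contains exactly one periodic point, which the stabilizer fixes. If $g\neq1$ fixes $p$, then $g$ contracts one of the leaves through $p$ towards $p$, and $g^{-1}$ contracts the other.
\item[(F2)] (Closing lemma; see \cite[Proposition 1.4.7]{BM}.) Every neighborhood $W$ of a point of $\oo$ contains a neighborhood $W'$ of that point such that each $g\in G$ with $gW'\cap W'\neq\emptyset$ has a fixed point in $W$.
\item[(F3)] Since $M$ is atoroidal, $\Phi$ is transitive \cite{Br,Mo}. Hence some orbit has $\omega$-limit set equal to $M$.
\end{enumerate}

\begin{define}
A stable ray and an unstable ray on disjoint leaves make a \emph{perfect fit} if they have subrays which are the two noncompact sides of a properly embedded rectangle with one corner removed. This depends only on the ends of the rays.

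Points $x,x'$ are the \emph{corners of a lozenge} if a stable ray at each of them makes a perfect fit with an unstable ray at the other. The \emph{lozenge} is the open region bounded by these four rays, its \emph{sides}. Its closure is foliated as a rectangle with two opposite corners removed. The lozenge is \emph{positive} if its corners are at the lower left and upper right, and \emph{negative} otherwise. A \emph{chain} is a sequence of lozenges in which consecutive ones share a corner.
\end{define}

\begin{theorem}[{\cite{Fe98}, \cite[Theorems 4.8 and 4.9]{Fe99}}]\label{chains}
Two distinct points fixed by $g\neq1$ are joined by a finite chain of lozenges whose corners are all fixed by $g$. If $\Phi$ is not $\R$-covered, then there are two lozenges sharing a side, so lozenges of both signs exist.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{Fe16}}]\label{thick}
There is a constant bounding the Hausdorff distance in $\mt$ between the two corner orbits of any lozenge.
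\end{theorem}

\begin{theorem}[{\cite[Main theorem]{Fe16}}]\label{criterion}
A topological Anosov flow in a closed hyperbolic $3$-manifold is quasigeodesic if and only if there is an upper bound on the number of closed orbits in a free homotopy class.
\end{theorem}

The condition in \cite{Fe16} also excludes suspension Anosov flows and nontrivial free homotopies from a closed orbit to itself. Neither occurs here, because $G$ contains no $\mathbb Z^2$.

\section{Strings of lozenges}\label{strings}

Write $x\nearrow y$ if $x$ is the lower left and $y$ the upper right corner of a rectangle. Write $x\searrow y$ if $x$ is the upper left and $y$ the lower right corner of a rectangle. Let $\prec$ be the transitive closure of $\nearrow$. These relations are $G$-invariant and open in $\oo\times\oo$.

If $x\nearrow y$, the closed upper right quadrant at $y$ lies in the open upper right quadrant at $x$. So $x\prec y$ implies that $y$ is in the open upper right quadrant at $x$. In particular $x\prec x$ never holds.

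A \emph{positive string of length $n$} is a sequence $(x_0,\dots,x_n)$ in which $x_i$ and $x_{i+1}$ are the lower left and upper right corners of a lozenge, for each $i<n$. Negative strings and infinite strings are defined in the same way. In a positive string, $x_i\prec x_j$ exactly when $i<j$. In a negative string, no two points are related by $\prec$.

For $n\ge1$, let $K_n$ be the set of initial points of positive strings of length $n$. These sets are $G$-invariant and decrease with $n$. Let $\Kb$ be the closure of $K_n$, and let $\Sigma_n$ be the closure in $\oo^{n+1}$ of the set of positive strings of length $n$.

\begin{lemma}[linking]\label{link}
Let $L$ be a lozenge with lower left corner $x$ and upper right corner $x'$. Then for every $y\in\oo$,
\[
x\nearrow y\iff y\in L\iff y\nearrow x'.
\]
Hence any two positive strings satisfy
\[
x_i\nearrow y_j\iff y_j\nearrow x_{i+1}\iff x_{i+1}\nearrow y_{j+1},
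\]
as far as these points are defined.
\end{lemma}

\begin{proof}
If $x\nearrow y$, then $\oou(y)$ meets the bottom side of $L$ and $\oos(y)$ meets its left side. Since $L$ is a product, these leaves cross in $L$, so $y\in L$. Conversely a point of $L$ spans a rectangle with $x$ in the closure of $L$. The same reasoning applies to $x'$.
\end{proof}

In particular a lozenge is determined by one corner and the quadrant it occupies there. So an element of $G$ that fixes one corner of a lozenge also fixes the other.

\begin{lemma}\label{noncorner}
A corner of a lozenge never lies in a lozenge of the opposite sign.
\end{lemma}

\begin{proof}
By symmetry, suppose that the lower left corner $x$ of a positive lozenge $L$ lies in a negative lozenge $N$. The top and right sides of $N$ make a perfect fit, so they lie on disjoint leaves. But they meet the upper ray and the right ray at $x$, respectively, and these rays are sides of $L$. Hence the two leaves cross in $L$, a contradiction.
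\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0,1) rectangle (3,2);
\draw (0,0) rectangle (2,2);
\draw (1,1) rectangle (3,3);
\draw[dashed] (0,1)--(1,1);
\draw[dashed] (2,2)--(3,2);
\foreach \p in {(0,2),(2,0),(1,3),(3,1)} {\draw[fill=white] \p circle (2.5pt);}
\foreach \p in {(0,0),(2,2),(1,1),(3,3),(0,1),(3,2)} {\fill \p circle (1.8pt);}
\node[below left] at (0,0) {$x_0$};
\node[above] at (2,2) {$x_1$};
\node[below] at (1,1) {$y_0$};
\node[above right] at (3,3) {$y_1$};
\node[left] at (0,1) {$z_0$};
\node[right] at (3,2) {$z_1$};
\end{tikzpicture}
\caption{Two linked lozenges and their splice (shaded). Open circles mark perfect fits.}
\label{fig}
\end{figure}

\begin{lemma}[splicing]\label{splice}
We have $[x_0,y_0]\in\Kb$ in each of the following cases.
\begin{enumerate}
\item[(a)] The sequences $(x_i)$ and $(y_i)$ are in $\Sigma_n$, and for each $i$ the points $x_i,y_i$ lie in a common rectangle.
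\item[(b)] The points $x_0,y_0$ are in $\Kb$, and $x_0\nearrow y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on relative position are open, and the bracket is continuous. So we may assume that $x_0$ and $y_0$ begin positive strings $(x_i)$ and $(y_i)$ of length $n$. In case (b), Lemma \ref{link} gives $x_i\nearrow y_i$ for all $i$, so it suffices to treat (a).

Put $z_i=[x_i,y_i]$ for even $i$ and $z_i=[y_i,x_i]$ for odd $i$; see Figure \ref{fig}. Let $i$ be even. The right ray at $z_i$ and the lower ray at $z_{i+1}$ have the same ends as the corresponding rays at $y_i$ and $y_{i+1}$, so they make a perfect fit. The upper ray at $z_i$ and the left ray at $z_{i+1}$ have the same ends as those at $x_i$ and $x_{i+1}$, so they also make a perfect fit. For odd $i$, exchange $x$ and $y$. Thus $(z_i)$ is a positive string and $z_0\in K_n$.
\end{proof}

A limit of strings need not be a string. The next lemma is all we need to know about such limits.

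\begin{lemma}\label{limits}
The first coordinate map $\Sigma_n\to\oo$ is proper, and its image is $\Kb$. Every $(c_0,\dots,c_n)\in\Sigma_n$ satisfies $c_0\prec c_1\prec\dots\prec c_n$.
\end{lemma}

\begin{proof}
If the first orbit of a string of length $n$ meets a given ball in $\mt$, then by Theorem \ref{thick} all of its orbits meet a fixed larger ball. This gives the first assertion.

For the second, it is enough to consider lozenges $L_k$ whose lower left and upper right corners converge to $c$ and $c'$, and to show that $c\prec c'$. Choose points with $u\nearrow v\nearrow c'$ and $u\nearrow c'$. By Lemma \ref{link}, $u,v\in L_k$ for large $k$. Hence $c$ is in the closed lower left quadrant at $u$, and so in the open lower left quadrant at $v$. Choose $w$ in this open quadrant with $c\nearrow w$. For large $k$ both $w$ and $v$ lie in the product $L_k$. Therefore $c\nearrow w\nearrow v\nearrow c'$.
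\end{proof}

\begin{lemma}\label{atoroidal}
If $p\prec q$ are both fixed by some $h\neq1$, then they lie in different $G$-orbits.
\end{lemma}

\begin{proof}
Suppose $q=fp$. Then $h$ and $f^{-1}hf$ lie in the cyclic stabilizer of $p$, so they have the same axis in $\mathbb H^3$. Thus $f$ preserves the axis of $h$. The stabilizer of this axis in $G$ is infinite cyclic, so $f^m\in\langle h\rangle$ for some $m\ge1$. This gives $p\prec fp\prec\dots\prec f^mp=p$, which is impossible.
\end{proof}

\section{Finiteness of unlinked periodic orbits}\label{finite}

Since $M$ is compact, there is $\epsilon>0$ such that for every $z\in\mt$ the set
\[
V(z)=\Theta(B(z,\epsilon))
\]
is contained in a rectangle. This $\epsilon$ defines the number $D$ of the introduction. Call a set $P\subset\oo$ \emph{unlinked} if there are no $x,y\in P$ with $x\nearrow y$.

\begin{proposition}\label{finiteness}
An unlinked $G$-invariant set $P$ of periodic points consists of at most $D$ orbits of $G$.
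\end{proposition}

\begin{proof}
By (F1), distinct points of $P$ never share a leaf. So two distinct points of $P$ in a common rectangle are related by $\searrow$, in one order or the other.

Fix $p\in P$ and put $Q=\{q\in P: p\searrow q\}$. We claim that there is a point $z_p$ on the flow line $\Theta^{-1}(p)$ with $V(z_p)\cap Q=\emptyset$.

For $q\in Q$, let $R_q$ be the rectangle with corners $p$ and $q$. The first paragraph gives:
\begin{equation}\label{nested}
\text{if $q,q'\in Q$ and $p$ lie in a common rectangle, then $R_q$ and $R_{q'}$ are nested.}
\end{equation}
Write $q\sim q'$ if $R_q\cap R_{q'}$ contains $R_r$ for some $r\in Q$. This is an equivalence relation, since by \eqref{nested} any two rectangles $R_r,R_{r'}$ inside $R_{q'}$ are nested.

A generator $h$ of the stabilizer of $p$ permutes the equivalence classes, and it preserves none of them. Indeed, if $R_r\subset R_q\cap R_{hq}$, then $R_r$ and $hR_r=R_{hr}$ both lie in $R_{hq}$, so they are nested. But by (F1), $h$ shortens one of the sides of $R_r$ at $p$ and lengthens the other.

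For a class $C$, let $I_C$ be the set of $z\in\Theta^{-1}(p)$ for which $V(z)$ meets $C$. These sets are open, they are pairwise disjoint by \eqref{nested}, and $hI_C=I_{hC}$. If they covered the flow line, one of them would be the whole line by connectedness, and $h$ would preserve its class. So they do not cover it, which proves the claim.

If $P$ had more than $D$ orbits, then after applying a deck transformation we would find distinct $p,q\in P$ with $d(z_p,z_q)<\epsilon$. Both points then lie in $V(z_p)$ and in $V(z_q)$. One of $p\searrow q$ and $q\searrow p$ holds, contrary to the choice of $z_p$ or of $z_q$.
\end{proof}

As a first application we dispose of chains that are not strings. Let $\Fix(g)$ denote the set of fixed points of $g$ in $\oo$.

\begin{proposition}\label{pivots}
For every $g\neq1$, either $\Fix(g)$ meets at most $8D$ orbits of $G$, or it is the set of points of a single string, positive or negative, finite or infinite.
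\end{proposition}

\begin{proof}
Form a graph with vertex set $\Fix(g)$, whose edges are the lozenges with corners in $\Fix(g)$. We may assume that it has at least two vertices. It is connected by Theorem \ref{chains}.

Call a periodic point a \emph{pivot} if it is a corner of lozenges of both signs. Any other vertex is a corner of at most two lozenges, and these have the same sign and occupy opposite quadrants. So if no vertex is a pivot, the graph is a string.

Suppose that some vertex is a pivot. Given an edge, take a shortest edge path that starts at a pivot and ends with this edge. The path does not backtrack and its interior vertices are not pivots. Hence it is a string, leaving the pivot in one of the four diagonal directions. We show that, for each direction, the lozenges of all strings leaving pivots in that direction form at most $D$ orbits of $G$. This gives at most $4D$ orbits of lozenges, and so at most $8D$ orbits of corners.

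By symmetry, consider positive strings whose initial point is a pivot. Let $P$ be the set of lower left corners of their lozenges. It is a $G$-invariant set of periodic points. Suppose that $x_i\nearrow y_j$ for two points of $P$, on strings starting at pivots $x_0$ and $y_0$. We apply Lemma \ref{link}.

If $j\le i$, then $x_{i-j}\nearrow y_0$, so $y_0$ lies in the positive lozenge with lower left corner $x_{i-j}$. If $j>i$, then $x_0\nearrow y_{j-i}$, so $x_0$ lies in the positive lozenge with upper right corner $y_{j-i}$. Both contradict Lemma \ref{noncorner}, because a pivot is a corner of a negative lozenge. So $P$ is unlinked, and Proposition \ref{finiteness} applies.
\end{proof}

\section{Boundary periodic orbits}\label{edge}

Call $p$ \emph{$n$-extremal} if $p$ is a periodic point of $K_n$ and no $y\in K_n$ satisfies $p\nearrow y$. This property is $G$-invariant.

\begin{proposition}\label{boundary}
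Suppose that $\Phi$ is not $\R$-covered. If $n\ge 8D$ and $K_n\neq\emptyset$, then there is an $n$-extremal point.
\end{proposition}

\begin{proof}
\emph{Step 1: a gap in $\Kb$.}
By Theorem \ref{chains} there is a negative lozenge. It is an open set disjoint from $K_n$ by Lemma \ref{noncorner}. Hence no point of $\Kb$ has a dense $G$-orbit.

Let $e\in\oo$ be a lift of the orbit in (F3). Orbits in a stable leaf are forward asymptotic, so every point of $\oos(e)$ has a dense $G$-orbit. Fix $x\in K_n$. Since $Ge$ is dense, some translate of $\oos(e)$ crosses the upper ray at $x$, in a point $b$. Then $b\notin\Kb$. Let $a$ be the highest point of $\Kb$ on the unstable segment from $x$ to $b$. The segment $(a,b]$ is disjoint from $\Kb$. By Lemma \ref{limits}, choose $(a_0,\dots,a_n)\in\Sigma_n$ with $a_0=a$.

\smallskip
\emph{Step 2: recurrence.}
Take points $z_k$ escaping forward along the flow line $a$. After passing to a subsequence, there are distinct $g_k\in G$ such that $g_kz_k$ converges to a point $z\in\mt$. By Lemma \ref{limits} we may also assume that $g_ka_i\to c_i$ for each $i$, where $c_0=\Theta(z)$ and $c_0\prec\dots\prec c_n$.

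Choose rectangles $R_i$ with $c_i$ in the interior, so small that $u\prec v$ whenever $u\in R_i$ and $v\in R_{i+1}$. Require also that $R_0\subset\Theta(B(z,\delta/2))$, with $\delta$ as in Definition \ref{anosov}. For large $k$ we have $d(z_k,b)>\delta$, so $g_ka\in R_0$ and $g_kb\notin R_0$. The segment $g_k(a,b]$ therefore passes through the top of $R_0$. So for large $k$:
\begin{equation}\label{gap}
\text{no point of $R_0$ directly above $g_ka$ belongs to $\Kb$.}
\end{equation}

Fix large $k\neq l$ and put $g=g_lg_k^{-1}\neq1$. For each $i$, the element $g$ sends $g_ka_i$ to $g_la_i$, and both points are close to $c_i$. By (F2), $g$ has a fixed point $p_i$ in the interior of $R_i$. Thus $p_0\prec\dots\prec p_n$.

By Lemma \ref{atoroidal} these points lie in $n+1>8D$ different $G$-orbits. So by Proposition \ref{pivots}, $\Fix(g)$ is a string. The relations $p_0\prec p_i$ show that the string is positive and has at least $n$ points after $p_0$. Hence $p=p_0$ is a periodic point of $K_n$.

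\smallskip
\emph{Step 3: $p$ is $n$-extremal.}
By Lemma \ref{splice}(a), both $[g_ka,g_la]$ and $[g_la,g_ka]$ lie in $\Kb$. If $g_ka$ and $g_la$ were at different heights in $R_0$, one of these two points would violate \eqref{gap}. So $g$ preserves the stable leaf of $a'=g_ka$. It then fixes $[p,a']\in\oou(p)$, and (F1) gives $[p,a']=p$. That is, $a'\in\oos(p)$.

Let $f$ be whichever of $g,g^{-1}$ contracts $\oos(p)$. Suppose that $p\nearrow y$ for some $y\in K_n$. Since $f^ma'\to p$, we have $f^ma'\nearrow y$ for large $m$. Lemma \ref{splice}(b) gives $[f^ma',y]\in\Kb$, and hence
\[
[a',f^{-m}y]\in\Kb .
\]
The stable leaf of $f^{-m}y$ meets $\oou(p)$ in the point $f^{-m}[p,y]$, which converges to $p$ from above. For large $m$, the point $[a',f^{-m}y]$ therefore lies in $R_0$ directly above $a'$. This contradicts \eqref{gap}.
\end{proof}

\section{Completion of the proof of the Main Theorem}\label{completion}

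\begin{theorem}\label{short}
If $\Phi$ is not $\R$-covered, then there is no string of length $D^2+9D$.
\end{theorem}

\begin{proof}
Suppose that there is one. After reversing an orientation if necessary, it is positive. By Proposition \ref{boundary}, there is an $n$-extremal point for each $n$ with $8D\le n\le D^2+9D$.

The set of points that are $n$-extremal for some such $n$ is unlinked. To see this, suppose $x\nearrow y$, where $x$ is $n$-extremal and $y$ is $m$-extremal. If $m\ge n$, then $y\in K_n$, contrary to the extremality of $x$. If $m<n$, let $x'$ be the point following $x$ on its string. Then $x'\in K_{n-1}\subset K_m$, and $y\nearrow x'$ by Lemma \ref{link}, contrary to the extremality of $y$.

By Proposition \ref{finiteness}, this set consists of at most $D$ orbits of $G$. There are $D(D+1)+1$ values of $n$, so one orbit is extremal for at least $D+2$ of them. We obtain an $n$-extremal point $p$ that lies in $K_m$ for some $m\ge n+D+1$. Let $(p_0,\dots,p_m)$ be the positive string with $p_0=p$. All of its points are fixed by the stabilizer of $p$, and
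\[
p_r\in K_n\qquad\text{for }0\le r\le D+1 .
\]

We claim that $P=Gp_0\cup\dots\cup Gp_D$ is unlinked. Suppose that $gp_i\nearrow g'p_j$ with $i,j\le D$, and apply Lemma \ref{link}. If $i\le j$, then $gp\nearrow g'p_{j-i}$. If $i>j$, then $g'p_j\nearrow gp_{i+1}$, and hence $g'p\nearrow gp_{i+1-j}$. In both cases the point on the right is in $K_n$, although the point on the left is $n$-extremal. This proves the claim.

By Proposition \ref{finiteness}, $P$ consists of at most $D$ orbits of $G$. But $p_0\prec\dots\prec p_D$, so by Lemma \ref{atoroidal} it consists of $D+1$ orbits. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} and of the Main Theorem]
Consider finitely many closed orbits that are freely homotopic to each other. We may even allow homotopies between nonzero powers of the orbits. They have lifts fixed by a common element $g\neq1$. By Proposition \ref{pivots}, either $\Fix(g)$ meets at most $8D$ orbits of $G$, or it is a string. In the second case it has at most $D^2+9D$ points, by Theorem \ref{short}. So there are at most $D^2+9D$ closed orbits in the family, which proves Theorem \ref{bound}. By Theorem \ref{criterion}, $\Phi$ is quasigeodesic.
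\end{proof}

\section{Further questions}

A) Fenley asks in \cite{Fe22} whether every pseudo-Anosov flow with a singular orbit in a closed hyperbolic $3$-manifold is quasigeodesic. One obstacle he identifies is the lack of a suitable metric on the stable leaves. Our argument needs no such metric, but it does use transverse orientations and rectangle neighborhoods. Can it be adapted to singular orbits?

\smallskip
B) The bound in Theorem \ref{bound} is quadratic in $D$ because Proposition \ref{finiteness} is applied twice in the proof of Theorem \ref{short}. Is there a linear bound?

\begin{thebibliography}{Fe99}

\bibitem[Ba1]{Ba1} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995), 247--270.

\bibitem[Ba2]{Ba2} T. Barbot, \emph{Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. 70 (1995), 113--160.

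\bibitem[BF]{BF} T. Barthelm\'e and S. R. Fenley, \emph{Knot theory of $\R$-covered Anosov flows: homotopy versus isotopy of closed orbits}, J. Topol. 7 (2014), 677--696.

\bibitem[BFM]{BFM} T. Barthelm\'e, S. Frankel and K. Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BL]{BL} C. Bonatti and R. Langevin, \emph{Diff\'eomorphismes de Smale des surfaces}, Ast\'erisque 250 (1998).

\bibitem[Br]{Br} M. Brunella, \emph{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. 25 (1993), 487--490.

\bibitem[CT]{CT} J. W. Cannon and W. P. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007), 1315--1355.

\bibitem[CL]{CL} D. Cooper and D. D. Long, \emph{Virtually Haken Dehn-filling}, J. Differential Geom. 52 (1999), 173--187.

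\bibitem[Fe94]{Fe94} S. R. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994), 79--115.

\bibitem[Fe98]{Fe98} S. R. Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. 73 (1998), 259--297.

\bibitem[Fe99]{Fe99} S. R. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. 12 (1999), 619--676.

\bibitem[Fe16]{Fe16} S. R. Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. 303 (2016), 192--278.

\bibitem[Fe22]{Fe22} S. R. Fenley, \emph{Non $\R$-covered Anosov flows in hyperbolic 3-manifolds are quasigeodesic}, arXiv:2210.09238.

\bibitem[FM]{FM} S. R. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology 40 (2001), 503--537.

\bibitem[Li]{Li} T. Li, \emph{Immersed essential surfaces in hyperbolic 3-manifolds}, Comm. Anal. Geom. 10 (2002), 275--290.

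\bibitem[Mo]{Mo} L. Mosher, \emph{Dynamical systems and the homology norm of a 3-manifold I: efficient intersection of surfaces and flows}, Duke Math. J. 65 (1992), 449--500.

\bibitem[NP]{NP} S. Newhouse and J. Palis, \emph{Hyperbolic nonwandering sets on two-dimensional manifolds}, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 293--301.

\end{thebibliography}

\end{document}
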